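\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Polynomial-Size Hitting Sets for Read-Once Branching Programs
and Oblivious Augmentation of Mixed Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
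\maketitle

\begin{abstract}
The recent catalytic logspace algorithms for matching and matrix completion
\cite{CDKMS} take an evaluation of a symbolic matrix from the catalytic tape and
test whether it can be improved. We ask whether good evaluations can be written
down in advance, without looking at the matrix. The basic case is a single
augmentation, which for mixed matrices amounts to black-box identity testing of
\emph{read-once algebraic branching programs}. The best hitting sets known to us
for this model have size $m^{O(\log m)}$ for $m$ variables.

We construct a hitting set of size $m^{O(1)}$. It works in every characteristic,
for any width, and without knowledge of the variable order. As a consequence,
there is one explicit list of $m^{O(1)}$ vectors with the following property.
For every symbolic matrix with $m$ rank-one coefficients and every evaluation
that is not of maximum rank, adding some vector of the list increases the rank.
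We do not obtain polynomial size for an unbounded number of augmentations, or for
Tutte matrices, so the question of placing general matching in $\NC$ stays open.
\end{abstract}

\section{Introduction}\label{sec:intro}

In catalytic computation \cite{BCKLS}, a machine may use a large memory that is
already full, provided it restores the contents when it halts. Catalytic logspace
($\CL$) is now known to contain bipartite matching \cite{AM} and linear matroid
intersection \cite{AAV}. Chakraborty, Datta, Kusre, Mukhopadhyay and Sinhababu
\cite{CDKMS} added matching in general graphs and maximum rank matrix completion.
Their algorithms read values for the variables of a symbolic matrix from the
catalytic tape. If the evaluated matrix does not have maximum rank, theorems of
Geelen \cite{Gee99,Gee00} supply a local improvement, and the improvement is used
to compress the tape.

The tape in these algorithms stands in for a \emph{hitting set}, that is, a fixed
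list of evaluations of which at least one is good for every input. An explicit
list of polynomial size would remove the need for compression and would give
$\NC$ algorithms. The known lists come from derandomized isolation and have
quasi-polynomial size \cite{FGT,GT,ST}. Chatterjee, Ghosh, Gurjar, Raj and
Thierauf \cite{CGGRT} recently placed bipartite matching in $\NC$; see also
\cite{KS}. Their test replaces matrix entries by blocks, and so it does not
produce a hitting set of scalars. Scalars matter for general graphs. The Tutte
matrix of a triangle is singular, but it becomes nonsingular when its variables
are replaced by generic $2\times2$ blocks.

To our knowledge, the quasi-polynomial bound had not been improved even for one
augmentation of a bipartite matching. In that problem we are given an evaluation
and want a fixed list of perturbations, one of which raises the rank whenever
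this is possible. The polynomial to be hit is a weighted sum over shortest
augmenting paths. It is computed by a \emph{read-once algebraic branching
program} (read-once ABP), which is an acyclic network in which each variable
labels at most one edge. A typical example is
\[
  \alpha^{T}X_1A_1X_2A_2\cdots A_{d-1}X_d\,\beta ,
\]
where the $A_i$ are arbitrary scalar matrices and the $X_i$ are diagonal matrices
of distinct variables. The tester is not told which variable lies in which $X_i$.

Jansen, Qiao and Sarma \cite{JQS} gave a hitting set of size $m^{O(\log m)}$ for
read-once ABPs. The results on oblivious branching programs \cite{AGKS} and on
rank-one symbolic matrices \cite{GT} give the same bound. Polynomial size was
achieved for the subclass of read-once formulas by Minahan and Volkovich
\cite{MV}, following Shpilka and Volkovich \cite{SV}. In 2026, polynomial-size
hitting sets were found for polynomials with few partial derivatives in
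characteristic zero \cite{BLMSSS}, and for noncommutative ABPs
\cite{BLMSSS,Lu,OAI}. Neither result covers our model. The monomial
$x_1\cdots x_m$ already has $2^m$ independent partial derivatives, and the
noncommutative constructions substitute matrices.

\subsection*{Our results}

Throughout, $\F$ is a field with at least $m^{c}$ elements, for an absolute
constant $c$. A smaller field is replaced by an extension, as usual.

\begin{theorem}\label{thm:main1}
Given $m\ge2$, one can construct a set $\mcH_m\subseteq\F^m$ of size $m^{O(1)}$,
using $m^{O(1)}$ bit and field operations, with the following property. Every
nonzero polynomial computed by a read-once ABP in $x_1,\dots,x_m$, over $\F$ or
any extension of $\F$, is nonzero at some point of $\mcH_m$.
\end{theorem}

Geelen's improvement step for mixed matrices inspects the matrix, changes one
variable, and may have to be repeated many times before the rank goes up. The
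next theorem gives a step that does not inspect the matrix and always raises the
rank.

\begin{theorem}\label{thm:main2}
Given $m\ge2$, one can construct a set $\mcH'_m\subseteq\F^m$ of size $m^{O(1)}$,
using $m^{O(1)}$ bit and field operations, with the following property. Let
$A(x)=A_0+\sum_{e=1}^m x_eA_e$ be a matrix of any dimensions in which
$A_1,\dots,A_m$ have rank at most one. If $\rank A(p)<\rank A(x)$ at a point $p$,
then $\rank A(p+h)>\rank A(p)$ for some $h\in\mcH'_m$.
\end{theorem}

\begin{corollary}\label{cor:main3}
Given $m\ge 2$ and $\delta\ge1$, one can construct a set of $m^{O(\delta)}$
points that contains a maximum rank completion of every such $A(x)$ with
$\rank A(x)-\rank A_0\le\delta$.
\end{corollary}

These results fall short of the goal that motivates them. The size in
Corollary~\ref{cor:main3} is polynomial only for bounded $\delta$, and Tutte
matrices, whose coefficients have rank two, are not covered. The contribution is
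to black-box identity testing, and we claim no new upper bound for matching
itself. The exponent in Theorem~\ref{thm:main1} is a large constant that we have
not tried to reduce.

We now outline the proof. Differentiating a read-once ABP by one variable splits
it into a prefix and a suffix. The construction of \cite{JQS} uses this to halve
the program $\log m$ times, and it pays a factor $m^{O(1)}$ each time to select a
variable in the middle. We reduce the average cost of a halving to a constant
factor, in two steps.

First, we select variables by sampling. A random set of the right density cuts a
subprogram into much smaller ones and contains few of its variables. There are
only $O(m^2)$ subprograms, one for each pair of endpoints, and this collection
does not depend on the random choices. So $O(\log m)$ samples, generated from one
seed of $O(\log m)$ bits, serve all subprograms at all scales. Each scale is then
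left with polylogarithmically many options, and there are $O(\log m/\log\log m)$
scales.

Second, different subprograms need different options, so all options must be
offered at once. We interpolate the options of each scale by a curve. Giving each
curve its own parameter would again cost $m^{O(1)}$ per scale. We attach to scale
$j$ a power $z^{n_j}$ of a new variable, with $n_j$ growing geometrically, and we
prove an upper bound on the \emph{order in $z$} of each subprogram. A term of low
order contains few factors from the earlier scales, so it has low degree in their
parameter. The next curve can therefore reuse that parameter, raised to a modest
power.

Several ingredients are known. Selecting options by Lagrange interpolation is
from \cite{SV}. Cutting paths at sampled vertices goes back to Ullman and
Yannakakis \cite{UY}. Reusing one seed after a union bound over pairs of vertices
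is in the spirit of Nisan \cite{Nis} and of Hoza and Zuckerman \cite{HZ}.
Scale-by-scale weights for paths appear in \cite{KT,vMP}, and the existence of
short isolating lists is due to Reinhardt and Allender \cite{RA}. We have not
seen the second step elsewhere.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and take logarithms to base two. The letter $\K$
denotes an arbitrary extension field of $\F$.

\paragraph*{Read-once ABPs}
A read-once ABP over $\K$ is an acyclic directed graph with a source and a sink.
Each edge is labelled by an element of $\K$ or by a variable, and no variable
labels two edges. The program computes the sum, over all source--sink paths, of
the product of the labels. We place no bound on the number of scalar edges.

\paragraph*{Mixed matrices}
For $A(x)=A_0+\sum_e x_eA_e$, we write $\rank A(x)$ for the rank over the field
of rational functions. A mixed matrix has entries that are scalars or distinct
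variables. It is the special case in which each $A_e$ has one nonzero entry.

\paragraph*{Order}
For a nonzero $g\in\K[y,z]$, let $\ord g$ be the least $\nu$ for which the
coefficient of $z^\nu$ in $g$ is a nonzero element of $\K[y]$. Put
$\ord 0=\infty$. Then $\ord(gg')=\ord g+\ord g'$.

\paragraph*{Pseudorandomness}
The values of a uniformly random polynomial of degree less than $k$ over a finite
field are uniform and $k$-wise independent. We also use two standard facts.

\begin{fact}[Isolation lemma \cite{MVV}]\label{fact:iso}
Let $\mathcal S$ be a nonempty family of subsets of $[R]$, and let
$w:[R]\to[2R]$ be uniformly random. With probability at least $1/2$, exactly one
$S\in\mathcal S$ minimizes $\sum_{e\in S}w(e)$.
\end{fact}

\begin{fact}[Expander walks \cite{GG,AKS}]\label{fact:walk}
There are absolute constants $d$ and $\gamma<1$ such that, for every $n$, one can
construct in time $n^{O(1)}$ a $d$-regular multigraph on $n^2$ vertices with the
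following property. For any set containing at least half of the vertices, a
random walk with $T$ vertices and a uniform starting point avoids the set with
probability at most $\gamma^{T-1}$.
\end{fact}

\section{A Hitting Set for Read-Once ABPs}\label{sec:hit}

In this section we prove Theorem~\ref{thm:main1}.

\subsection{A path formulation}

Let $G$ be an acyclic directed graph on $\{s,t\}\cup[m]$ with no arc entering $s$
or leaving $t$. Give each arc $(u,v)$ a nonzero weight $\kappa(u,v)\in\K$. For
distinct vertices $a,b$, define
\[
 f_{a,b}(x)=\sum_{a=v_0\to v_1\to\cdots\to v_{k+1}=b}\;
      x_{v_1}\cdots x_{v_k}\prod_{i=0}^{k}\kappa(v_i,v_{i+1}),
\]
where the sum is over all directed paths from $a$ to $b$. Write $a\prec b$ if
such a path exists. Let $N(a,b)\subseteq[m]$ be the set of interior vertices of
these paths.

\begin{lemma}\label{lem:form}
Every polynomial computed by a read-once ABP equals $f_{s,t}$ for some such $G$
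and $\kappa$.
\end{lemma}
\begin{proof}
If $x_e$ labels an edge of the program, let $\mathrm{in}(e)$ and
$\mathrm{out}(e)$ be the tail and head of that edge. Let $\mathrm{out}(s)$ be the
source and $\mathrm{in}(t)$ the sink. Define $\kappa(u,v)$ as the total weight of
the paths from $\mathrm{out}(u)$ to $\mathrm{in}(v)$ that use only scalar edges,
where an empty path has weight one. Keep the arc $(u,v)$ when
$\kappa(u,v)\ne0$. Unused variables become isolated vertices.

A cycle in $G$ would give a closed walk in the program, so $G$ is acyclic.
Grouping the source--sink paths by their sequence of variable edges gives
$f_{s,t}$.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $a\prec b$.
\begin{enumerate}
\item The polynomial $f_{a,b}$ is nonzero and involves only variables indexed by
$N(a,b)$.
\item If $u\in\{a\}\cup N(a,b)$, $v\in N(a,b)\cup\{b\}$ and $u\prec v$, then
$N(u,v)\subseteq N(a,b)$.
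\item For vectors $p,r$ of length $m$ over a commutative $\K$-algebra,
\begin{equation}\label{eq:expand}
 f_{a,b}(p+r)=\sum_{a=g_0\prec g_1\prec\cdots\prec g_{k+1}=b}
     r_{g_1}\cdots r_{g_k}\prod_{i=0}^{k}f_{g_i,g_{i+1}}(p),
\end{equation}
where the sum is over all chains with $k\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In an acyclic graph every walk is a path, and a path is determined by its vertex
set. Hence distinct $a$--$b$ paths give distinct monomials, which proves (1).
Any $u$--$v$ path extends to an $a$--$b$ path, which proves (2).

For (3), expand the product $\prod(p_v+r_v)$ along each path. A term of the
expansion is a path together with the interior vertices $g_1,\dots,g_k$ at which
$r$ was chosen. This is the same as a chain together with one path between each
two consecutive members.
\end{proof}

\subsection{One seed for all scales}

We fix the following parameters, which depend only on $m$.
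\begin{itemize}
\item $\rho$ is the least power of two that is at least
$\max\{16,(\log m)^{1/19}\}$.
\item $L$ is the least integer with $\rho^L>m$.
\item $W=32\rho^3$ and $R=4W^2$.
\item $q=\max\{\rho^L,R\}$, which is a power of two.
\end{itemize}
Thus $\rho^{19}=\Theta(\log m)$, $\rho^L\le\rho m$ and $q=m^{O(1)}$. We identify
the field $\mathrm{GF}(q)$ with $\{0,\dots,q-1\}$, which contains $[m]$.

A \emph{sampler} $\sigma$ consists of four polynomials $h_1,\dots,h_4$ of degree
at most three and one polynomial $h_5$ of degree at most one, all over
$\mathrm{GF}(q)$. There are $q^{18}$ samplers. For $j\in[L]$, put
$p_j=\min\{1,\rho^{3-j}\}$, so that $p_jq$ is an integer. Define
\[
 V_j(\sigma)=\{e\in[m]: h_i(e)<p_jq\text{ for some }i\le4\},
 \qquad
 \phi_\sigma(e)=1+(h_5(e)\bmod R).
\]
The set $V_j(\sigma)$ is the sample at scale $j$. The map
$\phi_\sigma:[m]\to[R]$ gives short names to the variables.

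\begin{definition}\label{def:serve}
A \emph{task} of $G$ is a triple $(j,a,b)$ with $j\in[L]$, $a\prec b$ and
$|N(a,b)|<\rho^j$. A sampler $\sigma$ \emph{serves} this task if the set
$V=V_j(\sigma)\cap N(a,b)$ satisfies the following conditions.
\begin{enumerate}
\item[(S1)] $|V|\le W$.
\item[(S2)] $\phi_\sigma$ is injective on $V$.
\item[(S3)] There is a chain $a=g_0\prec g_1\prec\cdots\prec g_{k+1}=b$ with
$g_1,\dots,g_k\in V$ and $|N(g_i,g_{i+1})|<\rho^{j-1}$ for $0\le i\le k$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:serve}
Every task is served by at least half of the samplers.
\end{lemma}
\begin{proof}
Choose $\sigma$ uniformly, and write $N=N(a,b)$ and $p=p_j$. Then
$p|N|\le\rho^3$. Each variable lies in $V_j(\sigma)$ with probability at most
$4p$, so $|V|$ has mean at most $4\rho^3$. By Markov's inequality, (S1) fails
with probability at most $1/8$.

The names are uniform, pairwise independent, and independent of $V$. Given any
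$V$ with $|V|\le W$, condition (S2) therefore fails with probability at most
$W^2/(2R)=1/8$.

For (S3), consider pairs $u\prec v$ with $u\in\{a\}\cup N$ and
$v\in N\cup\{b\}$. Call such a pair
\begin{itemize}
\item \emph{large} if $|N(u,v)|\ge\rho^{j-1}$;
\item \emph{selected} if $u\in\{a\}\cup V$ and $v\in V\cup\{b\}$;
\item \emph{missed} if $N(u,v)\cap V_j(\sigma)=\emptyset$.
\end{itemize}
We bound the probability that some pair has all three properties. If $p=1$, no
large pair is missed, so assume $p=\rho^{3-j}<1$.

Fix a large pair. Condition on the values of $h_1,\dots,h_4$ at those of $u,v$
that belong to $N$. These values decide whether the pair is selected. Since
$u,v\notin N(u,v)$ and each $h_i$ is four-wise independent, the values of $h_i$
on $N(u,v)$ are still uniform and pairwise independent. The number of
$e\in N(u,v)$ with $h_i(e)<pq$ has mean $\mu\ge p\rho^{j-1}=\rho^2$ and variance
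at most $\mu$. By Chebyshev's inequality, it is zero with probability at most
$\rho^{-2}$. The four polynomials remain independent of each other, so the pair
is missed with conditional probability at most $\rho^{-8}$.

The events $e\in V_j(\sigma)$ are pairwise independent. Hence the expected number
of selected pairs is at most $(1+4p|N|)^2\le25\rho^6$. The probability that some
pair is large, selected and missed is therefore at most $25/\rho^2<1/8$.

Suppose there is no such pair. Take a longest chain from $a$ to $b$ whose
interior lies in $V$. Each pair $(g_i,g_{i+1})$ is selected. It is also missed:
an element of $N(g_i,g_{i+1})\cap V_j(\sigma)$ would lie in $V$ by
Lemma~\ref{lem:expand}(2), and it could be inserted into the chain. So none of
these pairs is large, and (S3) holds. The total failure probability is less
than $3/8$.
\end{proof}

\begin{lemma}\label{lem:walk}
For some $T=O(\log m)$, one can construct in time $m^{O(1)}$ a family $\mcE$ of
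sequences $(\sigma_1,\dots,\sigma_T)$ of samplers with the following property.
For every $G$, there is a sequence in $\mcE$ such that each task of $G$ is served
by at least one $\sigma_i$.
\end{lemma}
\begin{proof}
Identify the $q^{18}$ samplers with the vertices of the graph in
Fact~\ref{fact:walk}, and let $\mcE$ consist of all walks with $T$ vertices. A
graph $G$ has at most $L(m+2)^2$ tasks. Choose $T=O(\log m)$ so that
$L(m+2)^2\gamma^{T-1}<1$. By Lemma~\ref{lem:serve} and a union bound, some walk
serves every task. Finally, $|\mcE|=q^{18}d^{T-1}=m^{O(1)}$.
\end{proof}

After sampling, a task involves so few variables that we can isolate a path by
exhaustive search. Below, the weight of a path is the sum of the weights of its
interior vertices.

\begin{lemma}\label{lem:list}
Let $\Lambda=(R+2)^2+1$. In time $m^{O(1)}$ one can find functions
$w_1,\dots,w_\Lambda:[R]\to[2R]$ with the following property. In every acyclic
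directed graph on $\{s,t\}\cup[R]$ that has an $s$--$t$ path, the minimum weight
$s$--$t$ path is unique for at least one $w_l$.
\end{lemma}
\begin{proof}
A path is determined by its interior. By Fact~\ref{fact:iso}, a list of
$\Lambda$ independent random functions fails on a fixed graph with probability at
most $2^{-\Lambda}$. There are at most $2^{(R+2)^2}$ graphs, so a good list
exists.

A list is described by $O(R^3\log R)=O(\rho^{18}\log\rho)=O(\log m)$ bits. We can
therefore enumerate all lists, all graphs and all paths in time $m^{O(1)}$.
\end{proof}

\subsection{The generator}

Fix a sequence $(\sigma_1,\dots,\sigma_T)\in\mcE$ and a set
$\Theta\subseteq\F$ of size $2RW+1$. An \emph{option} is a triple
$\omega=(i,l,\theta)\in[T]\times[\Lambda]\times\Theta$. Let $K$ be the number of
options. Since $T=O(\rho^{19})$, we have $K=\rho^{O(1)}$. At scale $j$, the
option $\omega$ defines a vector $o_{j,\omega}\in\F^m$ by
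\[
 o_{j,\omega}(e)=
 \begin{cases}
   \theta^{\,w_l(\phi_{\sigma_i}(e))} & e\in V_j(\sigma_i),\\
   0 & \text{otherwise.}
 \end{cases}
\]
Choose distinct elements $\xi_\omega\in\F$. By interpolation, there is a vector
$c_j(\xi)\in\F[\xi]^m$ of polynomials of degree less than $K$ such that
$c_j(\xi_\omega)=o_{j,\omega}$ for every $\omega$. Put
\[
 B=2W+1,\qquad \lambda_j=(2BK)^j,\qquad n_j=B^{j-1},\qquad
 d_j=2\lambda_{j-1}B^j .
\]
Define vectors in $\F[y,z]^m$ by
\begin{equation}\label{eq:gen}
 X^{(0)}=0,\qquad
 X^{(j)}=X^{(j-1)}+z^{n_j}\,c_j\bigl(y^{d_j}\bigr)\quad(1\le j\le L).
\end{equation}
The entries of $X^{(L)}$ have total degree at most
\begin{equation}\label{eq:deg}
 \Delta:=n_L+Kd_L=\rho^{O(L)}=m^{O(1)}.
\end{equation}

\begin{algorithm}
\caption{HittingSet$(m)$}\label{alg:hit}
\begin{algorithmic}[1]
\State Construct $\mcE$ and $w_1,\dots,w_\Lambda$.
       \Comment{Lemmas~\ref{lem:walk} and~\ref{lem:list}}
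\State Choose $U\subseteq\F$ with $|U|=m\Delta+1$.
\For{$(\sigma_1,\dots,\sigma_T)\in\mcE$}
  \State Interpolate $c_1,\dots,c_L$ and form $X^{(L)}$ by \eqref{eq:gen}.
  \State Output $X^{(L)}(y,z)$ for every $(y,z)\in U\times U$.
\EndFor
\end{algorithmic}
\end{algorithm}

The next lemma is the reason that all scales can share the parameter $y$.

\begin{lemma}\label{lem:slope}
Every monomial $y^\alpha z^\beta$ in an entry of $X^{(j)}$ satisfies
$\alpha\le\lambda_j\beta$.
\end{lemma}
\begin{proof}
A monomial contributed by scale $i\le j$ has $\beta=B^{i-1}$ and
\[
 \alpha<Kd_i=2BK\lambda_{i-1}B^{i-1}=\lambda_i\beta\le\lambda_j\beta .
 \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:order}
Suppose that every task of $G$ is served by one of $\sigma_1,\dots,\sigma_T$.
Let $0\le j\le L$, and let $a\prec b$ with $|N(a,b)|<\rho^j$. Then, for every
choice of nonzero arc weights in $\K$,
\[
  \ord f_{a,b}\bigl(X^{(j)}\bigr)\le B^j .
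\]
In particular, $f_{a,b}(X^{(j)})\ne0$.
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$ the set $N(a,b)$ is empty, so $f_{a,b}$ is the
nonzero constant $\kappa(a,b)$.

Let $j\ge1$. Write $X=X^{(j-1)}$, let $\sigma_i$ serve the task $(j,a,b)$, and
put $V=V_j(\sigma_i)\cap N(a,b)$. For a chain
$S=(a=g_0\prec\cdots\prec g_{k+1}=b)$ with interior in $V$, set
\[
  C_S=z^{kn_j}\prod_{r=0}^{k}f_{g_r,g_{r+1}}(X)\in\K[y,z].
\]
By \eqref{eq:expand}, every option $\omega=(i,l,\theta)$ with this first
coordinate satisfies
\begin{equation}\label{eq:option}
 f_{a,b}\bigl(X+z^{n_j}o_{j,\omega}\bigr)=\sum_S C_S\,\theta^{\,w_l(S)},
 \qquad
 w_l(S):=\sum_{r=1}^kw_l(\phi_{\sigma_i}(g_r)).
\end{equation}
Let $\nu=\min_S\ord C_S$. The argument has three steps.

\medskip\noindent\emph{Step 1: $\nu\le B^j$.}
Take the chain given by (S3). By (S1) it has $k\le W$ interior vertices. By
induction, each of its $k+1$ factors $f_{g_r,g_{r+1}}(X)$ has order at most
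$B^{j-1}$. Hence
\[
  \nu\le kn_j+(k+1)B^{j-1}\le(2W+1)B^{j-1}=B^j .
\]

\medskip\noindent\emph{Step 2: for some option, the coefficient of $z^\nu$ in
\eqref{eq:option} is nonzero.}
Form a directed graph $G'$ on $\{a,b\}\cup V$ with an arc $(u,v)$ whenever
$u\prec v$ and $f_{u,v}(X)\ne0$. Give this arc length $\ord f_{u,v}(X)$, plus
$n_j$ if $v\ne b$. The graph $G'$ is acyclic. Its $a$--$b$ paths are the chains
with $C_S\ne0$, and the length of $S$ is $\ord C_S$.

Let $G''$ consist of the arcs that lie on shortest $a$--$b$ paths of $G'$. Each
such arc $(u,v)$ has length $\operatorname{dist}(a,v)-\operatorname{dist}(a,u)$.
So the $a$--$b$ paths of $G''$ are exactly the chains with $\ord C_S=\nu$.

By (S2), we may rename $a,b$ as $s,t$ and rename $V$ by $\phi_{\sigma_i}$. Then
Lemma~\ref{lem:list} gives an index $l$ for which exactly one of these chains
minimizes $w_l(S)$. Treat $\theta$ as an indeterminate for the moment. The
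coefficient of $z^\nu$ on the right of \eqref{eq:option} is then a nonzero
polynomial in $\theta$ over the integral domain $\K[y]$. Its degree is at most
$2RW$, so it is nonzero at some $\theta\in\Theta$. Let $\omega$ be the resulting
option.

\medskip\noindent\emph{Step 3: this coefficient survives in
$f_{a,b}(X^{(j)})$.}
Let $\Gamma(y,\xi)$ be the coefficient of $z^\nu$ in
\[
  \Psi(y,z,\xi)=f_{a,b}\bigl(X+z^{n_j}c_j(\xi)\bigr).
\]
Step~2 says that $\Gamma(y,\xi_\omega)\ne0$, so $\Gamma\ne0$.

By Lemma~\ref{lem:slope}, every monomial $y^\alpha z^\beta\xi^\eta$ in an entry
of $X+z^{n_j}c_j(\xi)$ satisfies $\alpha\le\lambda_{j-1}\beta$; the terms of
$z^{n_j}c_j(\xi)$ have $\alpha=0$. This inequality is preserved by products and
by $\K$-linear combinations, so it holds for every monomial of $\Psi$. With
Step~1 we get
\[
  \deg_y\Gamma\le\lambda_{j-1}\nu\le\lambda_{j-1}B^j<d_j .
\]
The substitution $\xi\mapsto y^{d_j}$ therefore sends distinct monomials of
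$\Gamma$ to distinct powers of $y$, and $\Gamma(y,y^{d_j})\ne0$. This polynomial
is the coefficient of $z^\nu$ in $f_{a,b}(X^{(j)})$. Hence
$\ord f_{a,b}(X^{(j)})\le\nu\le B^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $\mcH_m$ be the output of Algorithm~\ref{alg:hit}. It has at most
$|\mcE|(m\Delta+1)^2$ points. By Lemmas~\ref{lem:walk} and~\ref{lem:list} and by
\eqref{eq:deg}, both this size and the number of operations are $m^{O(1)}$. The
construction needs only $\max\{K,m\Delta+1\}$ distinct elements of $\F$.

Let $f\ne0$ be computed by a read-once ABP over $\K$. By Lemma~\ref{lem:form},
$f=f_{s,t}$ for some $G$ with $s\prec t$. Choose a sequence in $\mcE$ that serves
every task of $G$. Since $|N(s,t)|\le m<\rho^L$, Lemma~\ref{lem:order} gives
$f(X^{(L)})\ne0$. This bivariate polynomial has degree at most $m\Delta<|U|$, so
it does not vanish on all of $U\times U$.
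\end{proof}

\section{Rank of Mixed Matrices}\label{sec:mixed}

In this section we prove Theorem~\ref{thm:main2} and Corollary~\ref{cor:main3}.
The entries of the matrix and of the point $p$ may lie in any extension $\K$ of
$\F$.

\subsection{The augmenting polynomial}

The following lemma is the usual shortest augmenting path argument, written for
minors.

\begin{lemma}\label{lem:aug}
Let $A(x)=A_0+\sum_ex_ea_eb_e^T$ with $r=\rank A_0<\rank A(x)$. There is a
polynomial $D(x)$ of degree at most $m$ with the following properties.
\begin{enumerate}
\item If $D(h)\ne0$, then $\rank A(h)>r$.
\item $D\ne0$, and its nonzero homogeneous part of lowest degree is computed by a
read-once ABP.
\end{enumerate}
\end{lemma}
\begin{proof}
Invertible scalar row and column operations preserve all the ranks involved. We
may therefore assume that $A_0$ has $I_r$ in its top left corner and zeros
elsewhere. The top left $r\times r$ block of $A(x)$ is nonsingular, because its
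determinant has constant term one. Since $\rank A(x)>r$, the Schur complement of
this block is nonzero. So some minor $D(x)$, formed by adding one row and one
column to the block, is nonzero. This gives (1). Each variable has a coefficient
of rank at most one, so $D$ is multilinear and has degree at most $m$.

Let $Z=\operatorname{diag}(x_1,\dots,x_m)$. Restrict the vectors $a_e$ and $b_e$
to the chosen rows and columns. We obtain $r\times m$ matrices $P,Q$ and vectors
$\alpha,\beta\in\K^m$ such that
\[
 D=\det\begin{pmatrix} I+PZQ^T & PZ\beta\\
                       \alpha^TZQ^T & \alpha^TZ\beta\end{pmatrix}.
\]
Put $M=-Q^TP$. Taking the Schur complement and expanding the inverse as a formal
power series gives
\begin{equation}\label{eq:schur}
 D=\det(I+PZQ^T)\cdot\sum_{k\ge0}\alpha^TZ(MZ)^k\beta .
\end{equation}
The sum in \eqref{eq:schur} has one term
\[
  \alpha_{e_1}x_{e_1}M_{e_1e_2}x_{e_2}\cdots
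  M_{e_{\ell-1}e_\ell}x_{e_\ell}\beta_{e_\ell}
\]
for each sequence $e_1,\dots,e_\ell$ in $[m]$. Call the sequence a \emph{walk} if
this term is nonzero. Walks exist because $D\ne0$. Let $\ell$ be the least length
of a walk, and let $g$ be the sum of the terms of walks of that length.

An index $e$ occupies the same position in every shortest walk that contains it.
Otherwise, joining the prefix that reaches $e$ earlier to the suffix that leaves
$e$ later would give a shorter walk. It follows that distinct shortest walks give
distinct monomials, so $g\ne0$.

It also follows that $g$ has a read-once ABP. Take one edge labelled $x_e$ for
each index on a shortest walk, and arrange these edges in layers by position.
Join consecutive layers by scalar edges labelled with the entries of $M$. Join
the source to the first layer using $\alpha$, and the last layer to the sink
using $\beta$.

The first factor in \eqref{eq:schur} has constant term one. Hence $g$ is the
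lowest homogeneous part of $D$.
\end{proof}

\subsection{An oblivious augmentation step}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Choose a set $U'\subseteq\F$ of size $m+1$ that contains $0$, and put
\[
  \mcH'_m=\{\tau h:\tau\in U',\ h\in\mcH_m\}.
\]
Suppose $\rank A(p)<\rank A(x)$. Apply Lemma~\ref{lem:aug} to $A(p+x)$, whose
constant term is $A(p)$. Let $D$ be the resulting polynomial and $g$ its lowest
homogeneous part, of degree $\ell$.

By Theorem~\ref{thm:main1}, $g(h)\ne0$ for some $h\in\mcH_m$. The univariate
polynomial $D(\tau h)$ has degree at most $m$, and its coefficient of $\tau^\ell$
is $g(h)$. It is therefore nonzero at some $\tau\in U'$. For this $\tau$ we have
$\rank A(p+\tau h)>\rank A(p)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main3}]
Take all sums of $\delta$ elements of $\mcH'_m$. Starting from $p=0$, at most
$\delta$ applications of Theorem~\ref{thm:main2} reach the maximum rank. Since
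$0\in\mcH'_m$, the point reached is one of these sums.
\end{proof}

\begin{remark}
The proof uses the restriction to one path in two places. Equation
\eqref{eq:expand} splits a subprogram into a product of subprograms, and
Lemma~\ref{lem:walk} takes a union bound over only $O(m^2)$ pairs of endpoints.
For $\delta$ simultaneous paths, the endpoints become $\delta$-tuples. For Tutte
matrices, a derivative need not factor when the variable lies in a blossom. Both
obstacles would have to be removed for this method to place general matching
in $\NC$.
\end{remark}

\end{document}
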